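# Spectral invariants of Hamiltonian paths without Floer homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Oh's theorem on the existence of spectral invariants $\rho(H;a)$ on a closed symplectic manifold, including spectrality in the rational case and the monodromy shift. We define $\rho(H;a)$ as an inf-sup of actions of solutions of the perturbed Cauchy–Riemann equation on compact discs, with no boundary condition. Holomorphic curve theory is used only to produce a closed curve from a non-zero Gromov–Witten invariant. The rest of the proof consists of Stokes' theorem and the Arzelà–Ascoli theorem.

**Contents**

§1. Introduction and statement of the results
§2. The action of a section and the action spectrum
§3. Quantum cohomology and closed curves
§4. Caps and their levels
§5. Construction of the invariants
§6. Verification of the axioms
§7. The rational case and the monodromy shift
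§8. Remarks on general symplectic manifolds
*Appendix:* The non-rational case

## §1. Introduction and statement of the results

Spectral invariants select values of the action of a Hamiltonian $H$ in a way that is Lipschitz for Hofer's norm
$$\|H\|=\int_0^1(\max H_t-\min H_t)\,dt .$$
They were introduced on $\mathbb R^{2n}$ by Viterbo [V] and Hofer–Zehnder [HZ]. Schwarz [Sc] constructed them on closed aspherical manifolds. Oh [Oh1] treated general closed manifolds and arbitrary quantum cohomology classes.

Oh's proof, and the later accounts known to us ([MS, §12.4], [U], [BX]), go through the filtered Floer complex of a nondegenerate Hamiltonian. This requires transversality, orientations, compactness and gluing on punctured surfaces. It also requires the pants product and its identification with the quantum product [PSS]. The proof below uses no Floer complex and no punctured surface, and it treats degenerate Hamiltonians directly.

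We first fix the setting. Let $(M,\omega)$ be closed and connected. Let $C^\infty_m([0,1]\times M)$ be the space of *normalized* Hamiltonians, those with $\int_M H_t\,\omega^n=0$ for all $t$. We write $[H]\in\widetilde{Ham}(M,\omega)$ for the class of the path $\phi_H^t$. The action of a loop $\gamma$ with bounding disc $w$ is
$$\mathcal A_H([\gamma,w])=-\int w^*\omega-\int_0^1H_t(\gamma(t))\,dt .$$
The set of its values on contractible one-periodic orbits is $\operatorname{Spec}(H)$. Put
$$\Gamma=\pi_2(M)/(\ker\omega\cap\ker c_1),\qquad \Gamma_\omega=\omega(\Gamma).$$
The manifold is *rational* if $\Gamma_\omega$ is discrete.

The Novikov ring $\Lambda$ consists of the series $\sum_{A\in\Gamma}\lambda_Aq^{-A}$ with $\lambda_A\in\mathbb Q$ that have, for each $C$, only finitely many non-zero terms with $\omega(A)\le C$. For $a=\sum a_Aq^{-A}$ in $QH^*(M)=H^*(M;\mathbb Q)\otimes\Lambda$ put
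$$v(a)=\max\{-\omega(A)\mid a_A\neq0\},\qquad v(0)=-\infty .$$
The following three statements are Theorems I–III of [Oh1].

**Theorem I.** *Let $(M,\omega)$ be a closed symplectic manifold. There is a function*
$$\rho:C_m^\infty([0,1]\times M)\times (QH^*(M)\setminus\{0\})\to\mathbb R$$
*with the following properties, where we set $\rho(H;0)=-\infty$.*

1. **(Projective invariance)** *$\rho(H;\lambda a)=\rho(H;a)$ for $0\ne\lambda\in\mathbb Q$.*
2. **(Normalization)** *$\rho(0;a)=v(a)$.*
3. **(Symplectic invariance)** *$\rho(\eta^*H;\eta^*a)=\rho(H;a)$ for every symplectic diffeomorphism $\eta$.*
4. **(Triangle inequality)** *$\rho(H\#F;a\cdot b)\le\rho(H;a)+\rho(F;b)$.*
5. **($C^0$-continuity)** *$|\rho(H;a)-\rho(F;a)|\le\|H-F\|$.*

*Moreover $\rho(H;a+b)\le\max\{\rho(H;a),\rho(H;b)\}$, and $\rho(H;a)$ depends only on $[H]$ and $a$.*

**Theorem II (Spectrality).** *If $(M,\omega)$ is rational, the same function satisfies $\rho(H;a)\in\operatorname{Spec}(H)$ for every $H$ and every $a\ne0$.*

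The standing assumption of [Oh1] is that $M$ is *strongly semi-positive*: no $A\in\pi_2(M)$ has $\omega(A)>0$ and $2-n\le c_1(A)<0$. We make this assumption in §§3–7 and remove it from Theorems I and II in §8.

Let $\widetilde G$ be the group of Hamiltonian loops $h$ together with a lift $\widetilde h$ of their action to capped loops. Let $S$ be the Seidel homomorphism and $I_\omega$ the action shift, both recalled in §7.2.

**Theorem III (Monodromy shift).** *If $(M,\omega)$ is strongly semi-positive, $\rho$ can be chosen so that Theorems I and II hold and, for all $g=(h,\widetilde h)\in\widetilde G$,*
$$\rho([h]\widetilde\phi;\,S(g)\cdot a)=\rho(\widetilde\phi;a)+I_\omega(g).$$

Our statements differ from the printed ones in two places. First, formula (1.7) of [Oh1] defines $v(a)$ by a minimum, while the value computed in §5.2 there is the maximum used here. Second, axiom (3) is printed with $a$ in place of $\eta^*a$. That version of Theorems I and II also follows from ours (Remark 6.1), but it is incompatible with Theorem III (Remark 7.3).

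The theorems assert the existence of a function, and we prove them by constructing a new one. We do not claim that it equals the mini-max value over Floer cycles used in [Oh1]. The axioms of Theorem I alone are also met by $v(a)$, which ignores $H$, so it matters that one function satisfies all three theorems. On non-rational manifolds [Oh1] asserts no spectrality. The Appendix shows that our function is governed by periodic orbits there as well.

The closest earlier construction is due to Abbondandolo, Haug and Schlenk [AHS]. On aspherical manifolds they obtain an action selector without Floer homology, by optimizing over deformations of $H$ the extreme action of a finite energy Floer cylinder. We take this idea from them. Related max-min definitions, bounded by means of closed curves, appear in work of McDuff–Siegel [MSi], Hutchings [Hu] and Edtmair [Ed]. The curvature estimate and the use of flat connections on a pair of pants go back to [Sc], [En] and [Oh1]. Closing up a disc to a sphere is the device of [PSS].

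What we add is the use of *compact* discs carrying any number of constraints, and of linear combinations of such discs. Every solution on a large disc restricts to a solution on a smaller one. Upper bounds therefore pass through cutting and pasting without any compactness or gluing theorem.

**Convention.**

1. We put $\omega(X_H,\cdot)=dH$, $(H\#F)_t=H_t+F_t\circ(\phi_H^t)^{-1}$ and $\overline H_t=-H_t\circ\phi_H^t$. Thus $[H\#F]=[H][F]$ and $[\overline H]=[H]^{-1}$.
2. $D\subset\mathbb C$ is the closed unit disc. On $\mathbb C\setminus\{0\}$ we use the coordinates $z=e^{2\pi(s+it)}$.
3. A normalized Hamiltonian is *reduced* if it vanishes for $t$ near $0$ and $1$. Any $H$ becomes reduced on replacing it by $\beta'(t)H_{\beta(t)}$, where $\beta$ is a nondecreasing map of $[0,1]$ onto itself that is constant near both ends. This changes neither $[H]$ nor $\int_0^1\min H_t\,dt$.

## §2. The action of a section and the action spectrum

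Let $\Sigma$ be a compact Riemann surface, possibly with boundary. A *datum* on $\Sigma$ is a pair $(K,J)$. Here $K$ is a one-form on $\Sigma$ with values in the normalized functions on $M$, and $J=\{J_z\}_{z\in\Sigma}$ is a smooth family of $\omega$-compatible almost complex structures. The space of such structures is contractible, so a family given on a subsurface extends to $\Sigma$. We make such extensions without comment.

For $u:\Sigma\to M$ with graph $\widetilde u:\Sigma\to\Sigma\times M$, put
$$\mathcal A_K(u)=-\int_\Sigma\widetilde u^*(\omega+dK).\tag{2.1}$$
This is additive when $\Sigma$ is cut into pieces. By Stokes' theorem it equals $-\int u^*\omega$ if $\Sigma$ is closed. It equals $\mathcal A_H([u|_{\partial D},u])$ if $\Sigma=D$ and $K=H_t\,dt$ along $\partial D$.

In a holomorphic coordinate $s+it$ write $K=F\,ds+G\,dt$. The *curvature* of $K$ is
$$R_K=\big(\partial_sG-\partial_tF-\omega(X_F,X_G)\big)\,ds\wedge dt,$$
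and $K$ is *flat* if $R_K=0$. Expanding both sides shows that, for every $u$,
$$\widetilde u^*(\omega+dK)=\omega(\partial_su-X_F,\ \partial_tu-X_G)\,ds\wedge dt+R_K(u).\tag{2.2}$$
The perturbed Cauchy–Riemann equation $(du-X_K)^{0,1}=0$ reads
$$\partial_tu-X_G=J_z(\partial_su-X_F).\tag{2.3}$$
Substituting it into (2.2) gives the usual energy identity.

**Lemma 2.1.** *If $u$ solves (2.3), then*
$$\mathcal A_K(u)=-\int_\Sigma|\partial_tu-X_G|_{J_z}^2\,ds\wedge dt-\int_\Sigma R_K(u).$$
*In particular $\mathcal A_K(u)\le0$ if $K$ is flat.*

A smooth map $f:\Sigma\to Ham(M,\omega)$ determines a form $K_f$ by $df=X_{K_f}\circ f$. The next two facts are well known ([Ba], [Oh2]), and we include their short proofs.

**Lemma 2.2.** *The form $K_f$ is flat.*

*Proof.* The vector fields $\partial_s+X_F$ and $\partial_t+X_G$ are the images of $\partial_s$ and $\partial_t$ under $(z,y)\mapsto(z,f(z)y)$, so they commute. Their bracket is the Hamiltonian vector field of $\partial_sG-\partial_tF-\omega(X_F,X_G)$. This function is therefore constant on $M$. It has mean zero, so it vanishes. ∎

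**Lemma 2.3.** *The set $\operatorname{Spec}(H)$ depends only on $[H]$.*

*Proof.* Let $f(s,t)$, $(s,t)\in[0,1]^2$, be a homotopy with fixed ends from $\phi^t_{H^0}$ to $\phi^t_{H^1}$. Let $[\gamma,w]$ be a capped orbit of $H^0$, and put $u(s,t)=f(s,t)\gamma(0)$. Then $u(1,\cdot)$ is an orbit of $H^1$.

Since $du=X_{K_f}(u)$ and $K_f$ is flat, (2.2) gives $\mathcal A_{K_f}(u)=0$. The form $K_f$ vanishes along the edges $t=0$ and $t=1$. So Stokes' theorem gives
$$\mathcal A_{H^1}([u(1,\cdot),w\#u])=\mathcal A_{H^0}([\gamma,w]).\qquad∎$$

We may thus write $\operatorname{Spec}(\widetilde\phi)$ for $\widetilde\phi\in\widetilde{Ham}(M,\omega)$. This set is invariant under translation by $\Gamma_\omega$.

## §3. Quantum cohomology and closed curves

The quantum product is $x\cdot y=\sum_A(x\cdot y)_Aq^{-A}$, where $(x\cdot y)_A$ is given by the three-point invariants in the class $A$. It is associative and $\Lambda$-bilinear with unit $1$. If $\int_M$ is extended $\Lambda$-linearly, then $\int_Mx\cdot b=\int_Mx\cup b$. Directly from the definition of $v$ we have
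$$v(a+b)\le\max\{v(a),v(b)\},\qquad v(\lambda a)\le v(\lambda)+v(a)\quad(\lambda\in\Lambda).\tag{3.1}$$

A *cycle* is a smooth map from a closed oriented manifold to $M$. We write $X$ for a cycle or its image, and $x$ for its Poincaré dual class. By Thom's theorem [Th], $H^*(M;\mathbb Q)$ has a basis of such classes.

**Definition 3.1.** Let $(K,J)$ be a datum on $\Sigma$. A list of *constraints* is a finite ordered list of pairs $(z_i,X_i)$, where the $z_i$ are distinct interior points of $\Sigma$ and the $X_i$ are cycles. A *solution* $\mathbf u=(u,(C_i))$ consists of

* a smooth map $u:\Sigma\to M$ satisfying (2.3);
* for each $i$, a finite collection $C_i$ of $J_{z_i}$-holomorphic spheres, possibly constant, whose union is connected, contains $u(z_i)$ and meets $X_i$.

Its *action* is
$$\mathcal A(\mathbf u)=\mathcal A_K(u)-\sum_i\omega(C_i).$$

Note that $\omega(C_i)\ge0$ and $\omega(C_i)\in\Gamma_\omega$.

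We quote one result on closed curves. It is the standard description of the iterated quantum product by invariants with fixed marked points [MS, §§8.5–8.6 and §11.1].

**(GW)** *For a generic datum on $S^2$ and generic cycles, consider the solutions $u$ of (2.3) in the class $A\in\Gamma$ with $u(z_i)\in X_i$ for $i=0,\dots,k$. Their signed number, taken to be zero unless the expected dimension is zero, is the coefficient of $q^{-A}$ in $\int_Mx_0\cdot x_1\cdots x_k$.*

**Proposition 3.2.** *Suppose that the coefficient of $q^{-A}$ in $\int_Mx_0\cdot x_1\cdots x_k$ is non-zero. Then every datum on $S^2$ with constraints $(z_i,X_i)_{i=0}^k$ has a solution of action at least $-\omega(A)$.*

*Proof.* Define $\widetilde J$ on $S^2\times M$ to be $J_z$ on the fibre over $z$ and to send $\partial_s+X_F$ to $\partial_t+X_G$. Equation (2.3) says that the graph of $u$ is $\widetilde J$-holomorphic. If $\sigma$ is an area form on $S^2$, then $\omega+dK+\kappa\sigma$ tames $\widetilde J$ for large $\kappa$.

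Approximate the datum and the cycles by generic ones. By (GW) and Gromov compactness, there is a stable $\widetilde J$-holomorphic curve of genus zero that meets every $\{z_i\}\times X_i$, has degree one over $S^2$, and has $\omega$-area $\omega(A)$.

The projection to $S^2$ is holomorphic. Hence one component is the graph of a map $u$, and the others form trees of spheres in fibres, attached to this graph. Let $C_i$ be the tree over $z_i$, or the constant sphere at $u(z_i)$ if there is none. The remaining trees have non-negative area, so
$$\int u^*\omega+\sum_i\omega(C_i)\le\omega(A).\qquad∎$$

## §4. Caps and their levels

**Definition 4.1.** A *cap* $c$ for $\widetilde\phi\in\widetilde{Ham}(M,\omega)$ is a datum $(K,J)$ on $D$ with constraints $(z_i,X_i)_{i=1}^k$, such that $K=H_t\,dt$ near $\partial D$ for some reduced $H$ with $[H]=\widetilde\phi$. We call $H$ the *boundary Hamiltonian*. The *class* and the *level* of $c$ are
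$$[c]=x_1\cdots x_k\in QH^*(M),\qquad \ell(c)=\sup\{\mathcal A(\mathbf u)\mid\mathbf u\text{ is a solution of }c\}.$$

The empty product is $1$, and the supremum of the empty set is $-\infty$. No boundary condition is imposed on $\mathbf u$, and nothing is assumed to be generic. By Lemma 2.1, $\ell(c)<+\infty$.

**Lemma 4.2.** *For every $H$ and every cycle $X$ there is a cap $c$ for $[H]$ with*
$$[c]=x,\qquad \ell(c)\le\int_0^1-\min H_t\,dt .$$

*Proof.* We may assume that $H$ is reduced. Take any $J$, the single constraint $(0,X)$, and $K=\chi(s)H_t\,dt$. Here $\chi$ is nondecreasing, equal to $0$ for $s\le-2$ and to $1$ for $s\ge-1$. Then $R_K=\chi'(s)H_t\,ds\wedge dt$, and Lemma 2.1 gives the bound. ∎

**Lemma 4.3.** *Given caps $c$ for $\widetilde\phi$ and $c'$ for $\widetilde\psi$, there is a cap $c''$ for $\widetilde\phi\widetilde\psi$ with*
$$[c'']=[c]\cdot[c'],\qquad\ell(c'')\le\ell(c)+\ell(c').$$

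*Proof.* Let $H$ and $F$ be the boundary Hamiltonians. Choose $\epsilon>0$ so that both are supported in $\epsilon<t<1-\epsilon$. By translation and dilation, place $c$ and $c'$ on disjoint discs $D_1$ and $D_2$ in the interior of $D$. List the constraints of $c$ first and those of $c'$ second. Let $P$ be the pair of pants between the three boundary circles.

Choose disjoint embedded bands $B_1,B_2\subset P$, with $B_i$ running from $\partial D_i$ to $\partial D$. On $B_i$ choose a transverse coordinate $\tau_i\in[\epsilon,1-\epsilon]$ that equals the angular coordinate $t$ of $D_i$ near $\partial D_i$. We arrange that $\tau_1=2t-1$ and $\tau_2=2t$ near $\partial D$. Put
$$K=H_{\tau_1}\,d\tau_1\ \text{ on }B_1,\qquad K=F_{\tau_2}\,d\tau_2\ \text{ on }B_2,\qquad K=0\ \text{ elsewhere on }P.$$
This extends $K$ smoothly over $P$. The extension is flat because it is locally pulled back from an interval. Its boundary Hamiltonian runs through $F$ and then through $H$, and so represents $\widetilde\phi\widetilde\psi$. Extending $J$, we obtain a cap $c''$ of class $[c]\cdot[c']$.

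A solution of $c''$ restricts to solutions of $c$ and $c'$. Its action is the sum of their actions and of $\mathcal A_K(u|_P)$. The last term is at most zero by Lemma 2.1. ∎

## §5. Construction of the invariants

### 5.1. The definition

**Definition 5.1.** For $\widetilde\phi\in\widetilde{Ham}(M,\omega)$ and $a\in QH^*(M)$ put
$$\rho(\widetilde\phi;a)=\inf\ \max_i\big(\ell(c_i)+v(\lambda_i)\big).$$
The infimum is over all *presentations* of $a$, that is, all finite sums
$$a=\sum_i\lambda_i[c_i],\qquad 0\neq\lambda_i\in\Lambda,\quad c_i\text{ a cap for }\widetilde\phi .$$
We set $\rho(H;a)=\rho([H];a)$.

The empty presentation gives $\rho(\widetilde\phi;0)=-\infty$. Three assertions of Theorem I hold by definition: dependence on $[H]$ only, projective invariance, and the inequality for $a+b$.

Write $a=\sum\lambda_ix_i$ in a basis of classes of cycles, so that $v(a)=\max_i v(\lambda_i)$. Lemma 4.2 then gives
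$$\rho(H;a)\le v(a)+\int_0^1-\min H_t\,dt.\tag{5.1}$$
Until §6.3 we regard $\rho$ as taking values in $[-\infty,\infty)$.

### 5.2. The linking property

The following lemma is the only use of Proposition 3.2.

**Lemma 5.2.** *Every cap $c$ for the identity of $\widetilde{Ham}(M,\omega)$ satisfies $\ell(c)\ge v([c])$.*

*Proof.* We may assume that $[c]=\sum b_Aq^{-A}$ is non-zero. Choose $A$ with $b_A\ne0$ and $-\omega(A)=v([c])$. By Poincaré duality there is a cycle $X_0$ with $\int_Mx_0\cup b_A\ne0$. This number is the coefficient of $q^{-A}$ in $\int_Mx_0\cdot x_1\cdots x_k$.

Write $S^2=D\cup D'$, where $D'=\{|z|\ge1\}\cup\{\infty\}$. The boundary Hamiltonian $H$ of $c$ generates a contractible loop. So there is a smooth map $f:D'\to Ham(M,\omega)$ with $f(s,t)=\phi_H^t$ near $\partial D'$. Extend $K$ over $D'$ by $K_f$, extend $J$, and add the constraint $(\infty,X_0)$.

Proposition 3.2 provides a solution on $S^2$ of action at least $-\omega(A)$. Its part over $D'$ has action at most zero, by Lemmas 2.2 and 2.1. Its part over $D$ is therefore a solution of $c$ of action at least $-\omega(A)$. ∎

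If $a=\sum\lambda_i[c_i]$ is a presentation by caps for the identity, then Lemma 5.2 and (3.1) give
$$\max_i\big(\ell(c_i)+v(\lambda_i)\big)\ge\max_iv(\lambda_i[c_i])\ge v(a).$$
Together with (5.1), this proves the normalization axiom $\rho(0;a)=v(a)$.

## §6. Verification of the axioms

### 6.1. Symplectic invariance

A symplectic diffeomorphism $\eta$ induces a ring automorphism $\eta^*$ of $QH^*(M)$ that preserves $v$. It acts on the coefficients through its action on $\Gamma$. Pulling back $K$, $J$ and the cycles turns a cap $c$ for $[H]$ into a cap for $[\eta^*H]$ of class $\eta^*[c]$. Composition with $\eta^{-1}$ is an action-preserving bijection between the solutions of the two caps, so their levels agree. This proves (3).

### 6.2. The triangle inequality

Let $a=\sum\lambda_i[c_i]$ and $b=\sum\mu_j[c'_j]$ be presentations by caps for $[H]$ and $[F]$. Let $c_{ij}$ be the cap obtained from $c_i$ and $c_j'$ by Lemma 4.3. Then
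$$a\cdot b=\sum_{i,j}\lambda_i\mu_j[c_{ij}]$$
is a presentation by caps for $[H\#F]$, and
$$\ell(c_{ij})+v(\lambda_i\mu_j)\le\big(\ell(c_i)+v(\lambda_i)\big)+\big(\ell(c_j')+v(\mu_j)\big).$$
Taking maxima and then infima proves (4).

### 6.3. Finiteness and continuity

We have $[F]=[H][\overline H\#F]$ and $(\overline H\#F)_t=(F_t-H_t)\circ\phi_H^t$. Apply (4) to $a=a\cdot1$ and estimate $\rho(\overline H\#F;1)$ by (5.1). This gives
$$\rho(F;a)\le\rho(H;a)+\int_0^1-\min(F_t-H_t)\,dt.\tag{6.1}$$
For $F=0$ it says that
$$\rho(H;a)\ge v(a)-\int_0^1\max H_t\,dt,$$
so $\rho(H;a)$ is finite for $a\neq0$. A normalized function has non-negative maximum, so the integral in (6.1) is at most $\|H-F\|$. Exchanging $H$ and $F$ gives (5). This proves Theorem I in the strongly semi-positive case. ∎

In the same way, (4) and (5.1) give $|\rho(\widetilde\phi;a)-\rho(\widetilde\psi;a)|\le\|G\|$ whenever $[G]=\widetilde\phi\widetilde\psi^{-1}$. This is the continuity axiom on $\widetilde{Ham}(M,\omega)$. The inequality for sums and (5.1) also show that $\rho(H;a+b)=\rho(H;a)$ once $v(b)$ is sufficiently negative. Thus $\rho$ is continuous in the two variables jointly.

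**Remark 6.1.** Put $\rho^\natural(H;a)=\sup_\eta\rho(\eta^*H;a)$, the supremum being over all symplectic diffeomorphisms. It is finite by (5.1), and it satisfies $\rho^\natural(\eta^*H;a)=\rho^\natural(H;a)$, the form of (3) printed in [Oh1]. The assertions of Theorem I pass to the supremum, because $\eta^*$ preserves $\#$, Hofer's norm and homotopies. So does Theorem II, because $\operatorname{Spec}(\eta^*H)=\operatorname{Spec}(H)$ and this set is closed in the rational case by Lemma 7.1.

## §7. The rational case and the monodromy shift

### 7.1. Spectrality

Fix a compatible almost complex structure $J_0$. For a reduced $H$ and a loop $\gamma$ put
$$e_H(\gamma)=\int_0^1|\dot\gamma-X_H(\gamma)|_{J_0}^2\,dt .$$
We use the classical Palais–Smale argument, with a long cylinder in place of a gradient flow.

**Lemma 7.1.** *Let $M$ be rational. If $e_H(\gamma_j)\to0$ and $\mathcal A_H([\gamma_j,w_j])\to r$, then $r\in\operatorname{Spec}(H)$. In particular $\operatorname{Spec}(H)$ is closed.*

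*Proof.* The derivatives $\dot\gamma_j$ are bounded in $L^2$. By Arzelà–Ascoli, a subsequence of the $\gamma_j$ converges uniformly to a loop $\gamma$. Embed $M$ in a Euclidean space and pass to the limit in the integrated form of Hamilton's equation. This shows that $\gamma$ is a periodic orbit of $H$.

Join $\gamma_j$ to $\gamma$ by short geodesics. The lengths of the $\gamma_j$ are bounded, so the areas of these cylinders tend to zero. Attaching them to the $w_j$ gives discs $w_j'$ bounding $\gamma$ with $\mathcal A_H([\gamma,w_j'])\to r$. These numbers lie in a single coset of the discrete group $\Gamma_\omega$, so they are eventually equal to $r$. ∎

**Lemma 7.2.** *Let $M$ be rational, and let $[r,r']$ be disjoint from $\operatorname{Spec}(\widetilde\phi)$. If $c$ is a cap for $\widetilde\phi$ with $\ell(c)\le r'$, there is a cap $c'$ for $\widetilde\phi$ with $[c']=[c]$ and $\ell(c')\le r$.*

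*Proof.* Let $H$ be the boundary Hamiltonian of $c$. By Lemmas 2.3 and 7.1, there is $\epsilon>0$ such that $e_H(\gamma)\ge\epsilon$ whenever $\mathcal A_H([\gamma,w])\in[r,r']$. Put $L=(r'-r)/\epsilon$.

Enlarge $D$ by the annulus $0\le s\le L+1$. On it take $K=H_t\,dt$, and extend $J$ so that $J=J_0$ for $s\ge1$. After a dilation this is a cap $c'$ for $\widetilde\phi$ with $[c']=[c]$.

For a solution $\mathbf u$ of $c'$, let $\alpha(s)$ be the action of its restriction to $\{|z|\le e^{2\pi s}\}$. Then $\alpha(0)\le r'$. By Lemma 2.1, $\alpha$ is nonincreasing, and $\alpha'(s)=-e_H(u(s,\cdot))$ for $s\ge1$. Moreover $\alpha(s)$ is the value of $\mathcal A_H$ on the loop $u(s,\cdot)$, capped by $u$ with the spheres $C_i$ attached.

Suppose that $\alpha(L+1)>r$. Then $\alpha$ stays in $[r,r']$, so $\alpha'\le-\epsilon$ on $[1,L+1]$. Hence $\alpha(L+1)\le r'-\epsilon L=r$, a contradiction. ∎

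*Proof of Theorem II.* Suppose that $r=\rho(H;a)$ is not in $\operatorname{Spec}(H)$. Since this set is closed, it misses some interval $[r-\delta,r+\delta]$ with $\delta>0$. Choose a presentation $a=\sum\lambda_i[c_i]$ with $\ell(c_i)+v(\lambda_i)\le r+\delta$ for all $i$.

Since $v(\lambda_i)\in\Gamma_\omega$, the interval $[r-\delta,r+\delta]-v(\lambda_i)$ also misses $\operatorname{Spec}(H)$. Lemma 7.2 replaces each $c_i$ by a cap $c_i'$ of the same class with $\ell(c'_i)+v(\lambda_i)\le r-\delta$. Thus $\rho(H;a)\le r-\delta$, a contradiction. ∎

### 7.2. The monodromy shift

We recall the two homomorphisms in Theorem III. Let $g=(h,\widetilde h)\in\widetilde G$, with $h$ generated by a normalized Hamiltonian $G$. The constant $I_\omega(g)$ is defined by the identity
$$\mathcal A_{G\#F}\circ\widetilde h=\mathcal A_F+I_\omega(g),$$
valid for all $F$. It defines a homomorphism $\pi_0(\widetilde G)\to\mathbb R$ [Oh2]. The identity gives
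$$\operatorname{Spec}([h]\widetilde\phi)=\operatorname{Spec}(\widetilde\phi)+I_\omega(g).\tag{7.1}$$

Write $S^2=D\cup D'$ as before. Let $P_h\to S^2$ be the fibration obtained by gluing $(t,y)\in\partial D'\times M$ to $(t,h_t(y))\in\partial D\times M$. Suppose that $\widetilde h$ sends the trivially capped constant loop at $y$ to $[h_t(y),w]$. Let $\sigma_g$ be the section equal to $w$ over $D$ and to $y$ over $D'$.

Seidel's homomorphism $S$ maps $\pi_0(\widetilde G)$ to the invertible even elements of $QH^*(M)$. It satisfies the following extension of (GW); see [Se] and [MS, §11.4].

**(GW$_g$)** *The signed number of holomorphic sections of $P_h$ in the class $\sigma_g+A$ that meet $X_i$ in the fibre over $z_i$, for $i=0,\dots,k$, is the coefficient of $q^{-A}$ in $\int_MS(g)^{-1}\cdot x_0\cdot x_1\cdots x_k$.*

The inverse appears because we glue from the outer disc to the inner one. Both $S$ and $I_\omega$ are natural under conjugation by symplectic diffeomorphisms.

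*Proof of Theorem III.* A *twisted cap* for $\widetilde\phi$ is a pair $(g,c)$, where $g=(h,\widetilde h)\in\widetilde G$ and $c$ is a cap for $[h]\widetilde\phi$. Define its class to be $S(g)^{-1}\cdot[c]$ and its level to be $\ell(c)-I_\omega(g)$. Use twisted caps in Definition 5.1.

The proofs of Theorems I and II used caps only through Lemmas 4.2, 4.3, 5.2 and 7.2 and through pull-back by $\eta$. For twisted caps:

* Lemma 4.2 holds with $g=1$.
* Lemma 4.3 holds with the pair $(gg',c'')$, since $[h']$ and $S(g')$ are central and $S$, $I_\omega$ are homomorphisms.
* Lemma 7.2 holds by (7.1).
* Pull-back preserves levels and acts on classes by $\eta^*$, by naturality.

It remains to check Lemma 5.2. Let $(g,c)$ be a twisted cap for the identity. Moving $g$ within its component, we may assume that $h$ is generated by the boundary Hamiltonian $G$ of $c$. The gluing map pulls $\omega+d(G_t\,dt)$ back to $\omega$. So $c$ extends to a datum on $P_h$ with $K=0$ over $D'$, and sections in the class $\sigma_g+A$ have action $I_\omega(g)-\omega(A)$.

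Choose $A$ and $X_0$ as in Lemma 5.2, now for the class $S(g)^{-1}\cdot[c]$. The proof of Proposition 3.2, with (GW$_g$) in place of (GW), gives a solution of action at least $I_\omega(g)-\omega(A)$. Its part over $D'$ has action at most zero. Hence
$$\ell(c)-I_\omega(g)\ge v(S(g)^{-1}\cdot[c]),$$
as required.

Finally fix $g_0=(h_0,\widetilde h_0)$. The map $(g,c)\mapsto(gg_0,c)$ is a bijection from twisted caps for $[h_0]\widetilde\phi$ to twisted caps for $\widetilde\phi$. It multiplies classes by $S(g_0)^{-1}$ and lowers levels by $I_\omega(g_0)$. This is the shift formula. ∎

**Remark 7.3.** Normalization and the shift formula force $\rho([h];a)=v(S(g)^{-1}\cdot a)+I_\omega(g)$. Take $S^2\times S^2$ with equal areas, and let $p_1,p_2$ be the pull-backs of the point class. If $h$ rotates the first factor, then $S(g)^{-1}=\pm p_1$ for a suitable lift. Conjugating by the exchange of factors gives $\pm p_2$. Since $v(p_1\cdot p_1)<0=v(p_2\cdot p_1)$, the class $a$ in axiom (3) must be transformed by $\eta$ if Theorem III is to hold.

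## §8. Remarks on general symplectic manifolds

In the proofs of Theorems I and II, semi-positivity was used only to obtain the stable curve in Proposition 3.2. On an arbitrary closed $M$ the ring $QH^*(M)$ is defined by virtual fundamental classes. The same curve is then supplied by the following properties of genus zero Gromov–Witten classes ([FO], [HS], [Hi]).

1. They are invariant under deformation of the symplectic form. A non-zero invariant yields a stable curve through the constraints for every tame almost complex structure.
2. The Gromov–Witten class of a product is the cup product, in $H^*(\overline{\mathcal M}_{0,k+1})$, of the classes of the factors.
3. By the splitting axiom, the class of $M$ in degree $A$ with insertions $x_0,\dots,x_k$, evaluated on a point of $\overline{\mathcal M}_{0,k+1}$, is the coefficient of $q^{-A}$ in $\int_Mx_0\cdots x_k$.

Indeed, after adding constraints with $X_i=M$ we may assume $k\ge2$. The degree one class of $S^2$ with $k+1$ point constraints is dual to a point of $\overline{\mathcal M}_{0,k+1}$. By properties 2 and 3, the invariant of $S^2\times M$ in the class $[S^2]+A$ with constraints $\{z_i\}\times X_i$ is therefore the coefficient in Proposition 3.2.

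For large $\kappa$ the forms $\omega+\tau\,dK+\kappa\sigma$, $0\le\tau\le1$, are all symplectic. So property 1 gives the required stable $\widetilde J$-holomorphic curve. Nothing else changes, and Theorems I and II hold for every closed symplectic manifold.

## Appendix: The non-rational case

When $\Gamma_\omega$ is dense, the argument of §7.1 still shows that the variation of $\rho$ is controlled by periodic orbits. This is not needed for Theorems I–III.

**Proposition A.1.** *Let $M$ be any closed symplectic manifold, and let $\rho$ be as in Definition 5.1. Let $H^\tau$, $0\le\tau\le1$, be a smooth family of normalized Hamiltonians. Suppose that*
$$-\int_0^1\partial_\tau H^\tau_t(\gamma(t))\,dt\le C$$
*for every $\tau$ and every contractible one-periodic orbit $\gamma$ of $H^\tau$. Then $\rho(H^1;a)\le\rho(H^0;a)+C$.*

*Proof.* We may assume that all $H^\tau$ are reduced. Let $c$ be a cap for $[H^0]$. Join the path of its boundary Hamiltonian to $\phi^t_{H^0}$ by a homotopy $f(s,t)$ that is independent of $s$ near $s=0,1$ and constant near $t=0,1$. Attach an annulus carrying the flat form $K_f$. This does not raise the level, and it lets us assume that $K=H_t^0\,dt$ and $J=J_0$ near $\partial D$.

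Fix $\delta>0$. By the first paragraph of the proof of Lemma 7.1, applied to the family, there is $\epsilon>0$ with the following property. For every $\tau$ and every contractible loop $\gamma$, either $e_{H^\tau}(\gamma)\ge\epsilon$ or $-\int_0^1\partial_\tau H_t^\tau(\gamma(t))\,dt\le C+\delta$.

Attach the annulus $0\le s\le L$ with $J=J_0$ and $K=H_t^{\chi(s/L)}dt$. Here $\chi$ is nondecreasing, equal to $0$ near $0$ and to $1$ near $1$. Define $\alpha(s)$ as in Lemma 7.2 and put $\tau=\chi(s/L)$. By Lemma 2.1,
$$\alpha'(s)=-e_{H^\tau}(u(s,\cdot))-\frac{\chi'(s/L)}{L}\int_0^1\partial_\tau H_t^\tau(u(s,t))\,dt .$$
For large $L$, independent of the solution, both alternatives give $\alpha'(s)\le(C+\delta)\chi'(s/L)/L$. We thus obtain a cap for $[H^1]$ of class $[c]$ and level at most $\ell(c)+C+\delta$. Apply this to each cap in a presentation of $a$, and let $\delta\to0$. ∎

## References

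[AHS] A. Abbondandolo, C. Haug, F. Schlenk, *A simple construction of an action selector on aspherical symplectic manifolds*, arXiv:1902.00731.

[BX] S. Bai, G. Xu, *Integral Hamiltonian Floer theory: Foundations*, arXiv:2606.15847.

[Ba] A. Banyaga, *Sur la structure du groupe des difféomorphismes qui préservent une forme symplectique*, Comment. Math. Helv. 53 (1978).

[Ed] O. Edtmair, *An elementary alternative to PFH spectral invariants*, arXiv:2207.12553.

[En] M. Entov, *K-area, Hofer metric and geometry of conjugacy classes in Lie groups*, Invent. Math. 146 (2001).

[FO] K. Fukaya, K. Ono, *Arnold conjecture and Gromov–Witten invariant*, Topology 38 (1999).

[Hi] A. Hirschi, *Properties of Gromov–Witten invariants defined via global Kuranishi charts*, preprint.

[HS] A. Hirschi, M. Swaminathan, *Global Kuranishi charts and a product formula in symplectic Gromov–Witten theory*, Selecta Math. 30 (2024).

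[HZ] H. Hofer, E. Zehnder, *Symplectic Invariants and Hamiltonian Dynamics*, Birkhäuser, 1994.

[Hu] M. Hutchings, *An elementary alternative to ECH capacities*, Proc. Natl. Acad. Sci. USA 119 (2022).

[MS] D. McDuff, D. Salamon, *J-holomorphic Curves and Symplectic Topology*, 2nd ed., AMS Colloquium Publications 52, 2012.

[MSi] D. McDuff, K. Siegel, *Symplectic capacities, unperturbed curves, and convex toric domains*, Geom. Topol. 28 (2024).

[Oh1] Y.-G. Oh, *Construction of spectral invariants of Hamiltonian paths on closed symplectic manifolds*, arXiv:math/0405064.

[Oh2] Y.-G. Oh, *Normalization of the Hamiltonian and the action spectrum*, J. Korean Math. Soc. 42 (2005).

[PSS] S. Piunikhin, D. Salamon, M. Schwarz, *Symplectic Floer–Donaldson theory and quantum cohomology*, in Contact and Symplectic Geometry, Cambridge Univ. Press, 1996.

[Sc] M. Schwarz, *On the action spectrum for closed symplectically aspherical manifolds*, Pacific J. Math. 193 (2000).

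[Se] P. Seidel, *$\pi_1$ of symplectic automorphism groups and invertibles in quantum homology rings*, Geom. Funct. Anal. 7 (1997).

[Th] R. Thom, *Quelques propriétés globales des variétés différentiables*, Comment. Math. Helv. 28 (1954).

[U] M. Usher, *Spectral numbers in Floer theories*, Compos. Math. 144 (2008).

[V] C. Viterbo, *Symplectic topology as the geometry of generating functions*, Math. Ann. 292 (1992).
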